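\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\el}{\mathrm{evenlevel}}
\newcommand{\ol}{\mathrm{oddlevel}}
\newcommand{\mn}{\mathrm{minlevel}}
\newcommand{\mx}{\mathrm{maxlevel}}
\newcommand{\ten}{\mathrm{tenacity}}
\newcommand{\base}{\mathrm{base}}
\newcommand{\bd}{\mathrm{bud}}
\newcommand{\bds}{\mathrm{bud}^*}
\newcommand{\Br}{\mathit{Br}}
\newcommand{\CB}{\mathcal{B}}

\title{A Counting Proof of the MV Matching Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Micali--Vazirani (MV) algorithm finds a maximum matching in a general graph in $O(m\sqrt n)$ time. Its known proof of correctness rests on a long theory of minimum length alternating paths.

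We give a short proof that does without this theory. Its core is a telescoping identity for the length of an alternating path, followed by a pigeonhole argument. Vazirani's structure theorem on bases, blossoms and bridges is recovered from the case of equality.
\end{abstract}

\section{Introduction}
\label{sec.intro}

In 1980, Micali and Vazirani \cite{MV80} gave an algorithm for maximum cardinality matching in general graphs that runs in $O(m\sqrt n)$ time, where $n$ and $m$ count the vertices and edges. Proving it correct took much longer. Vazirani began the task in \cite{Vaz94} and completed it in \cite{Vaz20}; the journal version \cite{Vaz24} is close to forty pages long.

The algorithm labels each vertex with the lengths of the shortest even and odd alternating paths that reach it from an unmatched vertex. It is fairly easy to exhibit paths of the lengths claimed. The difficulty is to exclude shorter ones. A prefix of a shortest alternating path need not be shortest (in Vazirani's phrase, these paths are not \emph{BFS-honest}), so the usual induction for breadth first search breaks down.

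We get around this by counting. The \emph{tenacity} $\tau$ of a vertex is the sum of its two labels, and that of an edge is one more than the sum of the appropriate labels of its ends. Let $P$ be any alternating path from an unmatched vertex $f$ to a vertex $v$, and let $\ell(v)$ be the label of $v$ for the parity of $|P|$. Once missing labels are given suitable provisional values, the definitions telescope:
\[
|P|-\ell(v)\;=\;\sum_{\text{edges $e$ of $P$}}\tau(e)\;-\sum_{\text{vertices $w\ne f$ of $P$}}\tau(w).
\]
The algorithm merges vertices into classes in order of tenacity. When it is done with tenacity $s$, every edge of tenacity at most $s$ lies within a class, and each class has just one vertex of tenacity above $s$. So between any two vertices of $P$ of tenacity above $s$ there is an edge of tenacity above $s$. As this holds for every $s$, the right side is nonnegative, and $P$ is no shorter than the label.

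\subsection{Contributions of this Paper}
\label{sec.contributions}

We prove the main result of \cite{Vaz20}, namely the correctness and running time of the MV algorithm itself (Theorems \ref{thm.levels} and \ref{thm.time}). Correctness is proved for every order in which the algorithm may take its edges and bridges. We quote only the classical bound on the number of phases and two data structures for set union; they are stated in Section \ref{sec.proof}.

The proof in \cite{Vaz20} first establishes a limited form of BFS-honesty by analyzing how two shortest paths can cross. It then carries five statements about bases, blossoms and bridges through a double induction, supported by a separate proof of laminarity. Here all of this is replaced by Lemma \ref{lem.edge}, which concerns a single edge, and by Theorem \ref{thm.count} and Lemma \ref{lem.bridge}, which concern a single path. In particular:
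\begin{enumerate}
\item We never analyze how two alternating paths cross.
\item Bases, blossoms and laminarity play no part in the proof of the main result.
\item Matched and unmatched edges are treated alike, as are inner and outer vertices.
\item One inequality shows that the labels are right, that the required bridges exist, and that the set of augmenting paths found is maximal.
\end{enumerate}
The five structural statements are of interest in themselves, so we derive them too, in Section \ref{sec.base}. Nothing else depends on that section.

The algorithm and its vocabulary (tenacity, prop, bridge, petal, bud) are due to Micali and Vazirani. The presentation of double depth first search on an abstract layered graph follows \cite{Vaz20}.

\subsection{Running Time and Related Papers}
\label{sec.running}

The running time is $O(m\sqrt n)$ in the RAM model and $O(m\sqrt n\,\alpha(m,n))$ in the pointer model, where $\alpha$ is the inverse Ackermann function. As in the accounting of \cite{Vaz20}, the two models differ only in the set union structure available; appending to a list indexed by a level or a tenacity is one step in both.

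The closest earlier argument is Gabow's \cite{Gab17}. Building on \cite{GT91}, he obtains the same time bound with a different algorithm, which runs a search of Edmonds' weighted matching algorithm \cite{Edm65} and then a second blossom search in a contracted graph. His Lemma 3.1 and Corollary 3.2 bound the length of an augmenting path by dual variables and describe the case of equality, and his Appendix B deduces that a starting edge for double depth first search exists. Our Theorem \ref{thm.count} can be read as a weak duality argument of the same kind, with thresholds on tenacity standing in for the blossom duals. What we add is that the MV labels already form such a certificate. There are no dual adjustments to simulate and no second search to analyze, and feasibility is checked edge by edge from the labeling rule.

Mehlhorn and Nobahari \cite{MN26} replace the duality in Gabow's algorithm by a direct induction; they keep the blossoms and the second search. Izumi, Kitamura and Yamaguchi \cite{IKY25} prove a blossom-free structure theorem and obtain from it an $O(m\sqrt n\log n)$ algorithm. The pair of disjoint descents in our Lemma \ref{lem.maximal} corresponds to their ``double path''. These three papers analyze algorithms other than MV.

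The way to apply linear time set union \cite{GT85} to MV, including the depth first ordering of bridges in the last search level, is due to Gabow \cite{Gab14}. His note draws on Vazirani's theory, so we justify a variant of it directly. Finally, algorithms with running times $n^{2+o(1)}$ \cite{LLZ26} and, with randomization, $(n+m)^{1+o(1)}$ \cite{OAI26} have recently been announced.

\section{Double Depth First Search (DDFS)}
\label{sec.DDFS}

This section makes no reference to matchings. The input is a directed graph $H$, possibly with parallel arcs, and two distinct vertices $r$ and $g$. The vertices lie in layers $0,1,2,\dots$. Every arc goes to a lower layer, and every vertex outside layer $0$ has an outgoing arc.

{\bf The two searches:}
The \emph{red} search keeps a tree and a stack, both initially consisting of $r$. The \emph{green} search does the same with $g$. The top of a stack is the \emph{center} of that search, and a vertex in either tree is \emph{visited}. To \emph{advance} along an arc out of the center is to mark the arc explored, attach its head to the tree, and push the head on the stack.

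As long as some center is outside layer $0$, DDFS performs a \emph{round}. The search with the higher center (red, in a tie) advances along an arc, say to $v$. Unless $v$ is the other center, this ends the round.

{\bf When the centers meet:}
A search \emph{tries to avoid} $v$ by popping it and resuming ordinary depth first search: it explores new arcs out of its center, advances only to unvisited vertices, and pops a center whose arcs are all explored. It \emph{succeeds} as soon as it advances to a vertex no higher than $v$, and \emph{fails} if its stack becomes empty. When the centers meet at $v$:
\begin{enumerate}
\item Red tries to avoid $v$. If it succeeds, it deletes $v$ from its tree and the round ends.
\item Otherwise red pushes $v$ back,\footnote{The bottom of the red stack is the pointer called Barrier in \cite{Vaz20}.} and green tries to avoid $v$. If green succeeds, it deletes $v$ from its tree and the round ends.
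\item Otherwise DDFS halts with \emph{bottleneck} $v$.
\end{enumerate}

\begin{theorem}
\label{thm.DDFS}
DDFS takes constant time per explored arc, plus a constant. The head of every explored arc is visited. DDFS ends in one of two cases.
\begin{description}
\item[Case 1:] It halts with a bottleneck $b$, the only vertex common to the two trees. The set $S$ of the other visited vertices lies strictly above $b$, and the explored arcs are exactly the arcs out of vertices of $S$.
\item[Case 2:] The trees are disjoint and contain paths from $r$ and $g$ to layer $0$. Every visited vertex off these two paths is outside layer $0$ and has all its arcs explored.
\end{description}
\end{theorem}

\begin{proof}
We claim that between rounds:
\begin{itemize}
\item[(i)] the trees are disjoint, and no arc out of a center has been explored;
\item[(ii)] every visited vertex other than the centers is at least as high as both centers;
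\item[(iii)] each stack is a path in its tree, and each visited vertex on neither stack is outside layer $0$ and has all its arcs explored.
\end{itemize}
This holds initially. In a round, the higher center has an unexplored arc by (i), and by (ii) its head $v$ is unvisited or is the other center. If $v$ is unvisited, the claims persist.

If the centers meet, all other visited vertices are strictly higher than $v$, and this remains so until a search succeeds. So every vertex popped, apart from $v$, is outside layer $0$ and has all its arcs explored. If a search succeeds, the centers are $v$ and a new vertex no higher than $v$, and deleting the leaf $v$ from that search's tree restores (i)--(iii). If both fail, every visited vertex has been popped, and we are in Case 1.

If both centers reach layer $0$, then (i) and (iii) give Case 2. Finally, each arc is explored at most once and causes at most two pushes, and a visited vertex stays visited.
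\end{proof}

\section{Basic Definitions}
\label{sec.defs}

Let $G$ be a graph without isolated vertices, so that $n\le 2m$, and let $M$ be a matching in it. All paths are simple. A path is \emph{alternating} if its edges are alternately in and out of $M$, and \emph{augmenting} if it also joins two distinct unmatched vertices. We write $l_m$ for the least length of an augmenting path, with $l_m=\infty$ if there is none.

\begin{definition}[Parity of an edge]
Unmatched edges are \emph{even} and matched edges are \emph{odd}. A path $v_0v_1\dots v_k$ \emph{runs from $(v_0,p)$ to $(v_k,p+k)$} if each edge $v_jv_{j+1}$ has the parity of $p+j$.
\end{definition}

Thus an alternating path of length $q$ from an unmatched vertex $f$ to $v$ runs from $(f,0)$ to $(v,q)$. If a path runs from $(u,p)$ to $(v,q)$ and $T$ is odd, its reverse runs from $(v,T-q)$ to $(u,T-p)$.

\begin{definition}[Levels]
The \emph{levels} $\el(v)$ and $\ol(v)$ are the least even and the least odd length of an alternating path from an unmatched vertex to $v$; either may be $\infty$. A path attaining one of them is a \emph{level path} to $v$. The smaller level is $\mn(v)$ and the larger is $\mx(v)$.
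\end{definition}

The algorithm computes numbers that are meant to be the levels. Since this has yet to be proved, we call them \emph{labels}. We write $\ell_p(v)$ for the label of $v$ for the parity of the integer $p$, and $\mu(v)$ for the first label that $v$ receives.

\begin{definition}[Tenacity]
An edge $uv$ of parity $p$ \emph{uses} the labels $\ell_p(u)$ and $\ell_p(v)$. Put
\[
\tau(v)=\ell_0(v)+\ell_1(v),\qquad \tau(uv)=\ell_p(u)+\ell_p(v)+1.
\]
The same formulas with levels in place of labels define $\ten(v)$ and $\ten(uv)$.
\end{definition}

For example, take a cycle $v_0v_1\dots v_8$ with the chord $v_5v_7$, and match $v_1v_2$, $v_3v_4$, $v_5v_6$ and $v_7v_8$. The only odd alternating path from $v_0$ to $v_7$ is $v_0v_1\dots v_7$. It is not BFS-honest, since it reaches $v_5$ after five edges although $\ol(v_5)=3$. Its edges have tenacities $9,9,9,9,9,7,7$, and its vertices after $v_0$ have tenacities $9,9,9,9,7,7,9$. The two lists differ only in their order, which a count ignores.

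\section{The Algorithm}
\label{sec.alg}

The algorithm works in \emph{phases}, beginning with $M=\emptyset$. A phase outputs a set of disjoint augmenting paths, and $M$ is augmented along all of them. The algorithm stops when a phase outputs nothing. We describe one phase.

\subsection{Procedures MIN and MAX}

The unmatched vertices receive the label $0$. The phase then goes through \emph{search levels} $i=0,1,\dots,n$, and ends early upon completing a search level in which a path was output. Search level $i$ has two steps.

\begin{description}
\item[MIN:] For each vertex $u$ having $i$ as a label, \emph{scan} each edge $uv$ that has the parity of $i$ and has not yet been scanned.
\begin{itemize}
\item If $v$ has no label $\le i$, set $\mu(v)=i+1$. The edge is a \emph{prop into} $v$, and $u$ is a \emph{predecessor} of $v$.
\item Otherwise the edge is a \emph{bridge}. It joins the list $\Br(\tau(uv))$ as soon as both labels it uses are known, which is either now or when MAX supplies the missing one.\footnote{In \cite{Vaz20}, MAX may list a bridge before MIN has scanned it. An edge listed in $\Br(2i+1)$ uses a label $\le i$ and is scanned by search level $i$ anyway, so the lists are the same when they are processed.}
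\end{itemize}
\item[MAX:] \emph{Process} the bridges of $\Br(2i+1)$ in any order, as described next.
\end{description}

\subsection{Petals, Buds and the Graph $H$}

MAX puts vertices into disjoint sets called \emph{petals}, and gives each petal vertex $w$ a pointer $\bd(w)$. A vertex in no petal is a \emph{leader}. Following bud pointers from $v$ until a leader is reached gives $\bds(v)$. The vertices with a common value of $\bds$ form a \emph{class}; thus each class has exactly one leader. MAX may also remove vertices, and those not removed are \emph{live}.

At any moment, $H$ is the following graph. Its vertices are the live labeled leaders, with $v$ in layer $\mu(v)$. It has an arc from $v$ to $\bds(u)$ for each live predecessor $u$ of $v$.

A bridge $yz\in\Br(2i+1)$ is processed as follows. If $y$ or $z$ has been removed, or if $\bds(y)=\bds(z)$, do nothing. Otherwise run DDFS on $H$ from $r=\bds(y)$ and $g=\bds(z)$.
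\begin{description}
\item[Case 1:] The set $S$ becomes a petal. Each $w\in S$ receives $\bd(w)=b$ and the second label $2i+1-\mu(w)$. This merges the classes of $S\cup\{b\}$, among them those of $y$ and $z$.
\item[Case 2:] Output the augmenting path through $yz$ constructed in Section \ref{sec.finding}, and remove its vertices. Then repeatedly remove any vertex with $\mu>0$ that has no live predecessor.
\end{description}

Both ends of the bridge have $\mu\le i$, and hence so do the vertices of $S$. Their second labels therefore exceed $i$, so every label $j$ is assigned before search level $j$ begins. For the same reason, a vertex gains no predecessors after entering a petal.

\begin{definition}[Descent]
A \emph{descent} from $v$ is a path of live vertices that starts at $v$, always moves to a predecessor, and ends at an unmatched vertex.
\end{definition}

By the removal rule, every live labeled vertex has a descent.

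\begin{lemma}
\label{lem.descent}
Every live predecessor of a petal vertex lies in the class of that vertex. Hence $\bds(v)$ is the first leader on every descent from $v$.
\end{lemma}

\begin{proof}
When $w$ enters a petal $S$, all its arcs end in $S\cup\{b\}$ by Theorem \ref{thm.DDFS}, so its live predecessors join its class. Afterwards classes only grow. A descent thus cannot leave a class before it meets the leader. It does meet a leader, since petal vertices have $\mu>0$.
\end{proof}

In particular, for a live labeled vertex $u$, the vertex $\bds(u)$ is live and $\mu(\bds(u))\le\mu(u)$. So $H$ is always a legal input for the next DDFS.

\subsection{Finding the Augmenting Paths}
\label{sec.finding}

\begin{lemma}
\label{lem.inside}
If $q$ is a label of $v$ and $x=\bds(v)$, then the class of $v$ contains a path from $(x,\mu(x))$ to $(v,q)$.
\end{lemma}

\begin{proof}
We use induction on time. While the statement holds, any path $Z$ in $H$ from $\bds(v)$ to a vertex $x'$ has a \emph{lift}: a path in $G$ from $(x',\mu(x'))$ to $(v,q)$ that contains the vertices of $Z$ and stays within their classes. Indeed, an arc of $Z$ out of $w$ comes from a prop $uw$, and $\mu(w)-1$ is a label of $u$. Take the path that the statement gives for this label, followed by the prop. Concatenate these paths, and finish with the one for $(v,q)$. The result is simple because distinct classes are disjoint.

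A vertex receiving its first label is a leader, and the path of length zero serves. Now let the bridge $yz$ form a petal $S$ with bud $b$, and put $T=\tau(yz)$. We take lifts just before the classes merge.

For an old label of a vertex $v$ of the merged class, follow any arcs from its old leader. They stay in $S\cup\{b\}$, so they lead to $b$. Lift this path.

For the new label of $w\in S$, suppose by symmetry that $w$ is in the red tree. Let $yz$ use the labels $a$ at $y$ and $c$ at $z$. The green tree path to $b$ and the red tree path to $w$ are disjoint. They lift to disjoint paths from $(b,\mu(b))$ to $(z,c)$ and from $(w,\mu(w))$ to $(y,a)$. Follow the first, cross the bridge to $(y,c+1)=(y,T-a)$, and follow the second backwards to $(w,T-\mu(w))$.
\end{proof}

In Case 2, the path that is output consists of the bridge and the lifts of the two paths found by DDFS, taken to the labels that the bridge uses.

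\begin{lemma}
\label{lem.sound}
\begin{itemize}
\item[(a)] Every label of $v$ is the length of an alternating path from an unmatched vertex to $v$.
\item[(b)] The paths output at search level $i$ are disjoint augmenting paths of length $2i+1$.
\item[(c)] In Case 2, the class of every vertex visited by DDFS is removed.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), when the label is assigned, lift a path in $H$ from $\bds(v)$ to layer $0$.

For (b), the two lifts are disjoint and start at unmatched vertices, so with the bridge $yz$ they form an augmenting path of length $\tau(yz)=2i+1$. Suppose inductively that each class is entirely live or entirely removed. Then this path is live, and hence disjoint from the earlier ones. It also contains the leader of each class it meets. If the ensuing removal takes a leader, it takes the whole class, by Lemma \ref{lem.descent}. If it spares a leader, then no member of that class is on the path. No member can be the first to be removed, since each member other than the leader has a live predecessor in the class. So classes are again removed whole.

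For (c), use induction on the layer. By Theorem \ref{thm.DDFS}, a visited vertex either is on the path output, or has $\mu>0$ and has all its live predecessors in classes of lower visited vertices.
\end{proof}

These paths can be written out in time proportional to their length. Store with each petal its bridge, its two trees and one arc out of each of its vertices, and let each arc remember its prop. The path of Lemma \ref{lem.inside} has one piece for each link of the chain $v,\bd(v),\bd(\bd(v)),\dots,x$. The piece between $\bd(w)$ and $w$ is one of the two constructed when $w$ entered its petal. The stored data give its own props, and its bridge if any, in constant time each, and the gaps between them are filled recursively. Every piece has at least one edge of its own, which pays for it.

\section{A Substitute for BFS-Honesty}
\label{sec.count}

Throughout Sections \ref{sec.count} and \ref{sec.structure}, we look at the algorithm at the start of some search level $i$, and put $T=2i+1$. No vertex has been removed yet, and all first labels are at most $i$.

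\begin{definition}[Provisional labels]
For the analysis only, give a vertex with just one label the \emph{provisional} label $T-\mu(v)$ for the other parity. Give an unlabeled vertex the provisional label $T/2$ for both parities.
\end{definition}

Every provisional label exceeds $i$. Now $\tau$ is defined on all vertices and edges; it equals $T$ on the leaders and is smaller on petal vertices. We still call a vertex \emph{labeled} only if the algorithm has given it a label.

For real $s<T$, the \emph{$s$-classes} are the classes as they were when exactly the lists $\Br(t)$ with $t\le s$ had been processed. A vertex that enters a petal during the processing of $\Br(t)$ has $\tau=t$. Hence
\begin{equation}
\label{eq.one}
\text{each $s$-class has exactly one vertex with $\tau>s$, namely its leader at that time.}
\end{equation}

\begin{lemma}
\label{lem.edge}
An edge $e$ with $\tau(e)\le T$ is of one of two kinds:
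\begin{itemize}
\item[(a)] a prop into a vertex $v$ with $\tau(v)=\tau(e)$, which uses no provisional label at its other end;
\item[(b)] a bridge that uses no provisional label and is in $\Br(\tau(e))$ by the time MAX turns to that list.
\end{itemize}
Moreover, if $\tau(e)\le s<T$, then the ends of $e$ lie in the same $s$-class.
\end{lemma}

\begin{proof}
Let $e=uv$ use the labels $a\le c$ at $u$ and $v$ respectively. Since $a+c\le 2i$, we have $a\le i$, so $a$ is not provisional. Thus $e$ is scanned at search level $a$, and we may assume that it is scanned from $u$.

If $e$ becomes a prop, then $v$ has no label $\le a$, so $a<c$ and $a<i$. The labels of $v$ are then $a+1$ and $c$, which gives (a).

Otherwise $\mu(v)\le a$, so $\mu(v)+c<\tau(e)\le T$, and $c$ is not provisional. Either $c=\mu(v)$, which is known at the scan, or $c$ was assigned during the processing of the earlier list $\Br(\mu(v)+c)$. The scan also precedes the processing of $\Br(\tau(e))$, because $2a+1\le\tau(e)$. This gives (b).

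If $\tau(e)<T$, then $\Br(\tau(e))$ has been processed without a path being found. In (a), $v$ entered a petal at that time, and Lemma \ref{lem.descent} puts $u$ in its class. In (b), processing $e$ left its ends in one class.
\end{proof}

The \emph{$s$-segments} of a path are the subpaths, possibly single vertices, that remain when its edges with $\tau>s$ are deleted. By Lemma \ref{lem.edge}, for $s<T$ each $s$-segment lies within an $s$-class.

\begin{theorem}
\label{thm.count}
Let $x$ be a labeled leader, and let $P$ run from $(x,\mu(x))$ to $(v,q)$. Then $q\ge\ell_q(v)$. If equality holds, then every edge of $P$ has $\tau\le T$, and for $0\le s<T$ every $s$-segment of $P$ contains the leader of its $s$-class.
\end{theorem}

\begin{proof}
If an edge of $P$ goes from $(u,p)$ to $(w,p+1)$, then
\[
\tau(uw)-\tau(w)=\ell_p(u)+1-\ell_{p+1}(w).
\]
Let $E(s)$ count the edges of $P$ with $\tau>s$, and let $V(s)$ count the vertices of $P$ other than $x$ with $\tau>s$. Summing along $P$ gives
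\[
q-\ell_q(v)=\sum_{e\in P}\tau(e)-\sum_{w\in P,\;w\ne x}\tau(w)=\int_0^\infty\bigl(E(s)-V(s)\bigr)\,ds .
\]
For $s\ge T$ we have $V(s)=0$. For $s<T$, the path has $E(s)+1$ $s$-segments, and since $\tau(x)=T$ it has $V(s)+1$ vertices with $\tau>s$. By \eqref{eq.one}, no two of these vertices share a segment. So $V(s)\le E(s)$ for all $s$, which proves the inequality.

Both $E$ and $V$ are right-continuous step functions, so equality forces $E(s)=V(s)$ for every $s\ge0$. Then $E(T)=0$, and for $s<T$ every $s$-segment contains a vertex with $\tau>s$.
\end{proof}

We call $P$ \emph{tight} if equality holds. Unmatched vertices are leaders with $\mu=0$, so Theorem \ref{thm.count} and Lemma \ref{lem.sound}(a) give:

\begin{corollary}
\label{cor.exact}
Every label assigned so far equals the corresponding level, and every provisional label is at most the corresponding level. Hence $\tau(v)=\min\{\ten(v),T\}$ for every vertex $v$.
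\end{corollary}

\section{Bridge, Base and Blossom}
\label{sec.structure}

\subsection{The Bridge on a Tight Path}

The next lemma applies in particular to an augmenting path of length $T$, for which $\mu(v)=0$.

\begin{lemma}
\label{lem.bridge}
Let $v$ be a labeled leader, and let $P$ be an alternating path of length $T-\mu(v)$ from an unmatched vertex to $v$. Let $x_0,\dots,x_k=v$ be the leaders on $P$, in order.
\begin{itemize}
\item[(a)] $P$ consists of $k+1$ subpaths, lying in the classes of $x_0,\dots,x_k$, joined by edges $e_1,\dots,e_k$ with $\tau=T$. Its other edges have $\tau<T$.
\item[(b)] For some $h$, the edge $e_h$ is a bridge that MAX will find in $\Br(T)$. For $j<h$ the edge $e_j$ is a prop into $x_j$, and for $j>h$ it is a prop into $x_{j-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The length of $P$ is the provisional label of $v$, so $P$ is tight. Theorem \ref{thm.count}, with $s$ just below $T$, gives (a).

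By Lemma \ref{lem.edge}, the props among $e_1,\dots,e_k$ are exactly the edges of $P$ that are props into leaders. We count them, noting that a prop into $w$ has the parity of $\mu(w)-1$. There is none into the unmatched vertex $x_0$. There is none into $v$, since the last edge of $P$ has the parity of $\mu(v)$. For $0<j<k$, the two edges of $P$ at $x_j$ have different parities, so at most one is a prop into $x_j$. One of them uses a provisional label of $x_j$, and by Lemma \ref{lem.edge} it is such a prop.

So $k-1$ of the $k$ edges are props, and the remaining one, $e_h$, is of kind (b) in Lemma \ref{lem.edge}. The prop into $x_j$ is $e_j$ or $e_{j+1}$. Working outwards from $e_h$ gives the stated directions.
\end{proof}

\subsection{Vazirani's Structure Theorem}
\label{sec.base}

This section is not needed for Section \ref{sec.proof}. We recall some graph-theoretic definitions from \cite{Vaz20}. A vertex is \emph{outer} if its minlevel is even. Props are defined there as the last edges of minlevel paths, and bridges as all other edges. If $\ten(v)=t<l_m$, then $\base(v)$ is the last vertex of tenacity above $t$ on a level path to $v$; Statement 1 below shows that the choice of path does not matter. For an outer vertex $b$ and odd $t<\min\{\ten(b),l_m\}$, let $S_{b,t}$ be the set of vertices with tenacity $t$ and base $b$. The \emph{blossom} $\CB_{b,t}$ is given by $\CB_{b,1}=\emptyset$ and
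\[
\CB_{b,t}=S_{b,t}\cup\bigcup\bigl\{\CB_{w,t-2}: w\in S_{b,t}\cup\{b\},\ w\text{ outer}\bigr\}.
\]

\begin{theorem}
\label{thm.base}
Let $\ten(v)=t<l_m$, and let $b$ be the leader of the $t$-class $C$ of $v$.
\begin{description}
\item[Statement 1:] On every level path to $v$, the last vertex of tenacity above $t$ is $b$.
\item[Statement 2:] Every maxlevel path to $v$ has exactly one bridge of tenacity $t$. This also holds if $\ten(v)=t=l_m<\infty$.
\item[Statement 3:] $\CB_{b,t}=C\setminus\{b\}$, and the family of blossoms of tenacity at most $t$ is laminar.
\item[Statement 4:] Let $u\in\CB_{b,t}$. Call an alternating path from $b$ to $u$ \emph{short} if it starts with an unmatched edge and is shortest among such paths of its parity. Every level path to $u$ is an evenlevel path to $b$ followed by a short path. Every short path lies in $C$, and its edges have tenacity at most $t$.
\item[Statement 5:] If $u$ comes after $b$ on a level path to $v$, then $\base(u)$ lies on the part of that path from $b$ to $v$.
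\end{description}
\end{theorem}

\begin{proof}
By Lemma \ref{lem.sound}(b), the phase reaches every search level $i\le n$ with $2i+1\le l_m$. Take $T=t+2$ to begin with. By Corollary \ref{cor.exact} and Lemma \ref{lem.edge}, every value of $\tau$ below $T$ is a true tenacity.

If $ww'\in M$, then $\el(w)=\ol(w')+1$ and vice versa, so $w$ and $w'$ have the same tenacity. By \eqref{eq.one}, a leader is therefore never matched within its class. Lemma \ref{lem.inside} now shows that the leader of a class with more than one vertex is outer.

\emph{Statements 1 and 4, for $u\in C\setminus\{b\}$.} Let $q$ be a level of $u$. By Theorem \ref{thm.count} and Lemma \ref{lem.inside}, the short paths of the parity of $q$ have length $q-\mu(b)$ and are tight. The last $t$-segment of such a path contains $b$, so it is the whole path.

A level path to $u$ of length $q$ is also tight, so its last $t$-segment lies in $C$ and contains $b$. With $u=v$ this gives Statement 1. The edge after $b$ lies in $C$, so it is unmatched. The parts before and after $b$ therefore have lengths at least $\el(b)=\mu(b)$ and $q-\mu(b)$, and both bounds must be attained.

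\emph{Statement 5.} The part from $b$ to $v$ is tight. For $s=\ten(u)\le t$, its $s$-segment through $u$ contains the leader of the $s$-class of $u$, which is $\base(u)$ by Statement 1.

\emph{Statement 3.} The $1$-classes are singletons. The $t$-class with leader $b$ is the union of the $(t-2)$-classes of the vertices of $S_{b,t}\cup\{b\}$, and those whose leaders are not outer are singletons. By induction, every blossom is a class with its leader deleted. Two classes, taken at any times, are disjoint or nested. If they are nested and the smaller contains the leader of the larger, then they have the same leader. So deleting the leaders preserves laminarity.

\emph{Statement 2.} Now take $T=t$. By Corollary \ref{cor.exact}, $v$ is a labeled leader and $\mx(v)=T-\mu(v)$. Lemma \ref{lem.bridge} gives the statement, once we check that the two meanings of a prop into a labeled vertex $w$ agree. If MIN made $uw$ such a prop, then a level path to $u$ of length $\mu(w)-1$ is too short to contain $w$, so it extends to a minlevel path to $w$. Conversely, if a minlevel path to $w$ ends with $uw$, then this edge uses a label $a<\mu(w)$ at $u$, and MIN makes it a prop at search level $a$.
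\end{proof}

\section{Proof of Correctness and Running Time}
\label{sec.proof}

\begin{theorem}
\label{thm.levels}
Every vertex of tenacity less than $l_m$ receives its minlevel as its first label and its maxlevel as its second.
\end{theorem}

\begin{proof}
Let $\ten(v)=t<l_m$. By Lemma \ref{lem.sound}(b), the phase reaches the search level with $T=t+2$. At its start, Corollary \ref{cor.exact} gives $\tau(v)=t<T$, so $v$ has received both labels, and they are correct.
\end{proof}

\begin{lemma}
\label{lem.maximal}
A phase outputs a maximal set of disjoint minimum length augmenting paths.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.sound}(b), nothing is output while $2i+1<l_m$. So let $l_m$ be finite, and consider the search level with $T=l_m$. The paths it outputs are disjoint and have length $T$. Suppose that an augmenting path $P$ of length $T$ is disjoint from all of them.

Apply Lemma \ref{lem.bridge} to $P$. With classes taken at the start of the search level, let $U$ be the union of the classes of $x_0,\dots,x_{h-1}$, and let $U'$ be the union of those of $x_h,\dots,x_k$. By Lemma \ref{lem.bridge}(a), an output path contains the leader of each class it meets. The leaders $x_j$ are on $P$, so no output path meets $U\cup U'$.

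Every vertex of $U$ with $\mu>0$ has a predecessor in $U$: a petal vertex by Lemma \ref{lem.descent}, and a leader by Lemma \ref{lem.bridge}(b). The same holds for $U'$. So no vertex of $U\cup U'$ can be the first of them to be removed.

The ends of $e_h$ therefore stay live and keep disjoint descents, one in $U$ and one in $U'$. By Lemma \ref{lem.descent}, they never have the same $\bds$. But MAX processes $e_h$, and after that either an end has been removed or the ends have the same $\bds$. This is a contradiction.
\end{proof}

For the running time we quote three results.
\begin{description}
\item[Phases \cite{Ber57,HK73,Kar73}.] A matching with no augmenting path is maximum. In any graph, such a matching is reached after augmenting $O(\sqrt n)$ times along a maximal set of disjoint minimum length augmenting paths.
\item[Set union \cite{Tar75}.] In the pointer model, $O(m)$ unions and finds on $n=O(m)$ elements take $O(m\,\alpha(m,n))$ time.
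\item[Incremental tree set union \cite{GT85}.] On a RAM, a rooted tree that grows to $O(n)$ nodes can be maintained in $O(m+n)$ total time under $O(m)$ operations of three kinds: add a leaf, mark a node other than the root, and find the nearest unmarked ancestor of a node (possibly the node itself).
\end{description}

\begin{theorem}
\label{thm.time}
The MV algorithm computes a maximum matching of any graph. It can be implemented to run in $O(m\sqrt n)$ time in the RAM model, and in $O(m\sqrt n\,\alpha(m,n))$ time in the pointer model.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.maximal}, the algorithm ends with a maximum matching after $O(\sqrt n)$ phases. Consider one phase. Scanning and listing the edges takes $O(m)$ time, since each vertex has at most two labels. So do the removals, if each vertex counts its live predecessors, and so does writing out the disjoint paths. The graph $H$ is never built; DDFS reads its arcs from the predecessor lists. A vertex whose arcs it explores then enters a petal or is removed, by Theorem \ref{thm.DDFS} and Lemma \ref{lem.sound}(c), so each list is read once. The phase thus takes $O(m)$ time, apart from $O(m)$ evaluations of $\bds$ and fewer than $n$ merges of classes. Set union gives the bound for the pointer model.

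For the RAM we follow the plan of \cite{Gab14}. Hang the unmatched vertices from a dummy root, hang every other labeled vertex from its first predecessor, and mark the petal vertices. Until the first removal, tree paths are descents, so $\bds(u)$ is the nearest unmarked ancestor of $u$ by Lemma \ref{lem.descent}.

At the first removal, record $\beta(u)=\bds(u)$ for every labeled $u$. Order the remaining bridges of this search level by a \emph{sweep}. This is a depth first search that starts from each live unmatched vertex in turn, climbs props to live vertices not yet entered, and processes the remaining bridges at a vertex upon entering it. Its forest, hung from a dummy root and with petal vertices marked, is a second incremental tree. At a vertex on the sweep's stack, let DDFS first explore the arc given by the parent in this tree.

The sweep's stack is a descent from an end of the current bridge. So in Case 1 the new bud is on the stack, by Lemma \ref{lem.descent}. In Case 2, DDFS has visited every leader on the stack, since it starts at the highest and explores the arc from each to the next. The whole stack is then removed, by Lemma \ref{lem.sound}(c), and the sweep moves on to another unmatched vertex. Thus a live vertex that has been entered is either on the stack or finished. If it is finished, then so is every vertex that has a descent through it. In particular, the sweep misses no bridge whose ends stay live.

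Now suppose that $\bds(u)$ is needed. Then $u$ lies on a descent from an end of the current bridge. If $\beta(u)$ is still a leader, it is the answer. Otherwise $c=\bd(\beta(u))$ was on the stack when this pointer was set. It was then $\bds(u)$, so it lies on every descent from $u$. Neither end of the current bridge is finished, so $c$ is not finished and is still on the stack. Hence $\bds(u)=\bds(c)$ is the nearest unmarked ancestor of $c$ in the second tree. The phase therefore takes $O(m)$ time.
\end{proof}

\section{Discussion}
\label{sec.discussion}

The proof shows why MAX must wait until search level $i$ to process a bridge of tenacity $2i+1$, even if the bridge is known earlier. This schedule makes the same $s$-classes serve two purposes: they contain every edge of tenacity at most $s$, and they separate the vertices of tenacity above $s$. Theorem \ref{thm.count} needs no other property of the classes.

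The question raised in \cite{MV80,Vaz20}, whether path compression alone evaluates $\bds$ in linear time per phase, is not addressed by our argument.

\begin{thebibliography}{MMM00}

\bibitem[Ber57]{Ber57}
C.~Berge. Two theorems in graph theory. \emph{Proc. Natl. Acad. Sci. USA}, 43:842--844, 1957.

\bibitem[Edm65]{Edm65}
J.~Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{J. Res. Nat. Bur. Standards}, 69B:125--130, 1965.

\bibitem[Gab14]{Gab14}
H.~N. Gabow. Set-merging for the matching algorithm of Micali and Vazirani. arXiv:1501.00212, 2014.

\bibitem[Gab17]{Gab17}
H.~N. Gabow. The weighted matching approach to maximum cardinality matching. \emph{Fundamenta Informaticae}, 154:109--130, 2017. Numbering as in arXiv:1703.03998.

\bibitem[GT85]{GT85}
H.~N. Gabow and R.~E. Tarjan. A linear-time algorithm for a special case of disjoint set union. \emph{J. Comput. System Sci.}, 30:209--221, 1985.

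\bibitem[GT91]{GT91}
H.~N. Gabow and R.~E. Tarjan. Faster scaling algorithms for general graph matching problems. \emph{J. ACM}, 38:815--853, 1991.

\bibitem[HK73]{HK73}
J.~E. Hopcroft and R.~M. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. \emph{SIAM J. Comput.}, 2:225--231, 1973.

\bibitem[IKY25]{IKY25}
T.~Izumi, N.~Kitamura and Y.~Yamaguchi. Forgetting alternation and blossoms: a new framework for fast matching augmentation and its applications to sequential/distributed/streaming computation. arXiv:2511.08210, 2025.

\bibitem[Kar73]{Kar73}
A.~V. Karzanov. An exact estimate of an algorithm for finding a maximum flow, applied to the problem on representatives. \emph{Problems in Cybernetics}, 5:66--70, 1973.

\bibitem[LLZ26]{LLZ26}
G.~Z. Li, J.~Li and J.~Zhang. Maximum cardinality matching in $n^{2+o(1)}$ time. arXiv:2610.40591, 2026.

\bibitem[MN26]{MN26}
K.~Mehlhorn and R.~Nobahari. Gabow's $O(\sqrt n\,m)$ maximum cardinality matching algorithm, revisited. arXiv:2603.22909, 2026.

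\bibitem[MV80]{MV80}
S.~Micali and V.~V. Vazirani. An $O(\sqrt{|V|}\,|E|)$ algorithm for finding maximum matching in general graphs. In \emph{Proc. 21st IEEE Symposium on Foundations of Computer Science}, pages 17--27, 1980.

\bibitem[Ope26]{OAI26}
OpenAI. Almost-linear-time maximum-cardinality matching in general graphs. Preprint, github.com/openai/math, September 2026.

\bibitem[Tar75]{Tar75}
R.~E. Tarjan. Efficiency of a good but not linear set union algorithm. \emph{J. ACM}, 22:215--225, 1975.

\bibitem[Vaz94]{Vaz94}
V.~V. Vazirani. A theory of alternating paths and blossoms for proving correctness of the $O(\sqrt V E)$ general graph maximum matching algorithm. \emph{Combinatorica}, 14:71--109, 1994.

\bibitem[Vaz20]{Vaz20}
V.~V. Vazirani. A proof of the MV matching algorithm. arXiv:2012.03582, 2020.

\bibitem[Vaz24]{Vaz24}
V.~V. Vazirani. A theory of alternating paths and blossoms from the perspective of minimum length. \emph{Mathematics of Operations Research}, 2024. doi:10.1287/moor.2020.0388.

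\end{thebibliography}

\end{document}
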